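\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition1}{Definition}
\begin{document}
\title{ON RECOGNIZING SEMISIMPLE VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether a finite algebra generates a semisimple variety. Under an idempotent Mal'cev condition the problem becomes decidable exactly when the condition fails in semilattices. We also prove that the existence of an infinite simple algebra in a finitely generated variety is undecidable.
\end{abstract}

\section{Introduction.}

By Birkhoff's theorem, every algebra is a subdirect product of subdirectly irreducible algebras. Recall that an algebra with more than one element is \emph{subdirectly irreducible} if it has a least non-zero congruence, called its monolith. It is \emph{simple} if it has exactly two congruences.

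\begin{definition1}
A variety is called semisimple if all its subdirectly irreducible members are simple.
\end{definition1}

Equivalently, each member of the variety is a subdirect product of simple algebras. Semilattices, distributive lattices, vector spaces and all discriminator varieties are examples.

Throughout, a finite algebra has finitely many basic operations and is given by their tables. We consider the following problem: given a finite algebra $A$, is the variety $V(A)$ generated by $A$ semisimple?

If $V(A)$ is congruence distributive, one can read off the answer from J\'onsson's lemma \cite{Jonsson}. The results of Freese and McKenzie \cite{FM} do the same for congruence modular varieties. In general, finitely generated semisimple varieties can be much more complicated. Valeriote \cite{Valeriote} constructed one that is residually small but not residually finite. Willard \cite{Willard} gave further examples of finitely generated varieties with unusual collections of simple members.

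McKenzie proved that one cannot decide whether $V(A)$ has a finite residual bound \cite{McK1}, or whether it is finitely based \cite{McK2}. Undecidability results followed for the type set \cite{MW}, definable principal subcongruences \cite{Moore} and standardness \cite{NS}. As far as we know, the case of semisimplicity has remained open. We settle it.

\begin{theorem1}
There is no algorithm that decides, given a finite algebra $A$, whether $V(A)$ is semisimple. This remains true for algebras that have a semilattice operation among their basic operations.
\end{theorem1}

The proof also gives the following statement about finite members.

\begin{corollary}\label{c1}
The set of finite algebras $A$ such that every finite subdirectly irreducible member of $V(A)$ is simple is $\Pi^0_1$-complete. For $A$ outside this set, no computable function of $A$ bounds the size of the smallest non-simple subdirectly irreducible member of $V(A)$.
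\end{corollary}

Semilattices mark the exact boundary of undecidability, in the following sense.

\begin{theorem2}
For an idempotent Mal'cev condition $\Sigma$ the following statements are equivalent.
\begin{enumerate}
\item There is an algorithm that decides, given a finite algebra $A$ such that $V(A)$ satisfies $\Sigma$, whether $V(A)$ is semisimple.
\item The variety of semilattices does not satisfy $\Sigma$.
\end{enumerate}
\end{theorem2}

Our last theorem concerns the simple algebras themselves.

\begin{theorem3}
There is no algorithm that decides, given a finite algebra $A$, whether $V(A)$ contains an infinite simple algebra. The same holds for the property of having only finitely many simple members up to isomorphism.
\end{theorem3}

\begin{corollary}\label{c2}
The three problems in Theorems 1 and 3 are undecidable already for finite algebras with one binary and one unary operation.
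\end{corollary}

We use three devices that go back to McKenzie \cite{McK1}:
\begin{itemize}
\item in a subpower of an algebra with a semilattice operation, the tuples with a zero coordinate are collapsed;
\item a special element switches on a strong operation;
\item further operations forbid branching (this is needed only for Theorem 3).
\end{itemize}
A general translation of Horn logic into flat algebras was developed by Jackson \cite{Jackson}.

Theorem 1 needs two more ideas. First, our semilattice has height two. A non-simple subdirectly irreducible algebra arises only when two atoms with a common upper bound are joined by a path, which may be very long. Second, the computation that tests the path walks along it and carries its data with it. It therefore creates no shortcuts between the ends of the path.

We do not know whether the semisimplicity of an arbitrary finitely generated variety is determined by its finite members. So for semisimplicity itself we claim only $\Pi^0_1$-hardness.

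\section{Notation and terminology}

We follow \cite{BS} for universal algebra and \cite{HM} for tame congruence theory. The latter is needed only for Theorem 2.

A congruence \emph{saturates} a set if the set is a union of its classes. A join of congruences saturating a set also saturates it. If a congruence saturates a set, then it saturates the preimage of that set under any unary polynomial. For $B\le A^I$ and $J\subseteq I$, we denote by $\eta_J$ the kernel of the projection of $B$ to $A^J$.

\medskip\noindent\textbf{Machines.}
A machine $M$ has three counters and finitely many states, including an initial state $q_0$ and a halting state $q_h$. Each state $q\ne q_h$ has one instruction, of one of two kinds:
\begin{itemize}
\item $\mathrm{inc}(k,q')$: increase counter $k$ by one and go to $q'$;
\item $\mathrm{test}(k,q',q'')$: if counter $k$ is zero, go to $q'$; otherwise decrease it by one and go to $q''$.
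\end{itemize}
The \emph{run} of $M$ is the sequence of configurations $(q,c_1,c_2,c_3)$ starting with $(q_0,0,0,0)$.

We consider only machines that \emph{either halt or have unbounded counter values}. The halting problem is $\Sigma^0_1$-hard for them. Indeed, it is so for two-counter machines \cite{Minsky}, and one can insert an increment of a third counter before each instruction of a two-counter machine.

\medskip\noindent\textbf{Facts and rules.}
Fix finitely many relation symbols of positive arity. A \emph{fact} over a set $X$ is either the special symbol $\top$ or an expression $P(x_1,\dots,x_m)$, where $P$ is an $m$-ary symbol and $x_1,\dots,x_m\in X$.

A \emph{rule} has the form $g_1,\dots,g_m\to g$. Its premises $g_s$ and its conclusion $g$ are facts over a set of variables, and every variable of $g$ occurs in a premise. An \emph{instance} of the rule is obtained by substituting elements of $X$, not necessarily distinct, for the variables. Given a system of rules, a set of facts is \emph{consistent} if it is closed under all instances of the rules and does not contain $\top$.

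The system $R(M)$ has binary symbols $E_+,E_-$, unary symbols $Z,T$, and a 4-ary symbol $C_q$ for each state $q$. Below, $\varepsilon,\delta\in\{+,-\}$ and $k\in\{1,2,3\}$. We write $\bar r$ for $r_1,r_2,r_3$, and $\bar r[k,y]$ for this triple with $r_k$ replaced by $y$. The rules are as follows.
\begin{enumerate}
\item[(R1)] $P(x,\bar y),\ P'(x,\bar z)\to P'(x,\bar z)$, for all symbols $P,P'$. Here the variables $x,\bar y,\bar z$ are pairwise distinct.
\item[(R2)] $E_\varepsilon(x,y)\to E_{-\varepsilon}(y,x)$.
\item[(R3)] $E_\varepsilon(x,y),\ E_{-\varepsilon}(y,z),\ E_\delta(z,t)\to E_\delta(x,t)$;\\
$E_\varepsilon(x,y),\ E_{-\varepsilon}(y,z),\ T(z)\to T(x)$.
\item[(R4)] $Z(x)\to C_{q_0}(x,x,x,x)$.
\item[(R5)] $C_q(x,\bar r),\ E_\varepsilon(x,y)\to C_q(y,\bar r)$.
\item[(R6)] If the instruction of $q$ is $\mathrm{inc}(k,q')$:
$$C_q(r_k,\bar r),\ E_+(r_k,y)\to C_{q'}(r_k,\bar r[k,y]).$$
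If it is $\mathrm{test}(k,q',q'')$:
\begin{align*}
C_q(r_k,\bar r),\ Z(r_k)&\to C_{q'}(r_k,\bar r);\\
C_q(r_k,\bar r),\ E_-(r_k,y)&\to C_{q''}(r_k,\bar r[k,y]).
\end{align*}
\item[(R7)] $C_q(r_k,\bar r),\ T(r_k)\to\top$;\qquad $Z(x),\ E_-(x,y)\to\top$.
\end{enumerate}

The \emph{location} of a fact other than $\top$ is its first argument. Let $\Phi$ be consistent for $R(M)$. Two elements of $X$ are \emph{connected} if they are joined by a walk, possibly of length zero, whose steps are facts $E_\pm(x,y)\in\Phi$. By (R2) this is an equivalence relation. A \emph{component} of $\Phi$ is a non-empty set consisting of all facts of $\Phi$ located in one class of this relation. Inspection of (R1)--(R6) gives the following property.
\begin{itemize}
\item[(L)] If the premises of an instance of a rule belong to $\Phi$, then the premises and the conclusion lie in one component of $\Phi$.
\end{itemize}

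\medskip\noindent\textbf{The algebra $A(M)$.}
Its elements are $0$, all facts over $\{1,2\}$, and four elements $W(i,j)$ with $i,j\in\{1,2\}$. We order them so that $0$ is least, the facts are the atoms, and $W(i,j)$ covers exactly $Z(i)$ and $T(j)$. In particular, $\top$ is an atom with nothing above it. This ordered set is a meet semilattice. Each element lies above at most one fact with a given symbol.

The operations are $\wedge$, the constant $0$, the operation
$$d(t,x,y,z)=\begin{cases}
z&\text{if } t=\top \text{ and } x=y,\\
x&\text{if } t=\top \text{ and } x\ne y,\\
0&\text{if } t\ne\top,
\end{cases}$$
and one operation $f_\rho$ for each rule $\rho$. If $\rho$ has an instance $g_1,\dots,g_m\to g$ over $\{1,2\}$ with $g_s\le a_s$ for all $s$, then this instance is unique, and we put $f_\rho(a_1,\dots,a_m)=g$. Otherwise the value is $0$.

Let $I$ be a non-empty set. We identify a fact $P(x_1,\dots,x_m)$ over $\{1,2\}^I$ with the tuple $i\mapsto P(x_1(i),\dots,x_m(i))$ in $A(M)^I$, and $\top$ with the constant tuple. A tuple is \emph{full} if none of its coordinates is $0$. Every fact is a minimal full tuple. The definitions give two more properties.
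\begin{itemize}
\item[(F1)] The tuple $f_\rho(b_1,\dots,b_m)$ is full if and only if $\rho$ has an instance $g_1,\dots,g_m\to g$ with $g_s\le b_s$ for all $s$. In that case the tuple equals $g$.
\item[(F2)] If $t\ne\top$, then $d(t,x,y,z)$ is not full.
\end{itemize}

\medskip\noindent\textbf{The algebra $A'(M)$.}
This algebra is used only for Theorem 3. The system $S(M)$ has binary symbols $E,N$ and 4-ary symbols $D_q$. We call facts with the symbol $E$ \emph{edges}. The rules are as follows.
\begin{enumerate}
\item[(S1)] $E(x,y),\ E(y,z)\to E(x,y)$;\qquad $E(x,y),\ E(y,z)\to E(y,z)$.
\item[(S2)] $E(x,y)\to N(x,x)$;\qquad $N(x,y),\ E(y,z)\to N(x,z)$;\\
$E(x,y)\to D_{q_0}(x,x,x,x)$.
\item[(S3)] If the instruction of $q$ is $\mathrm{inc}(k,q')$:
$$D_q(x,\bar r),\ E(r_k,y)\to D_{q'}(x,\bar r[k,y]).$$
If it is $\mathrm{test}(k,q',q'')$:
\begin{align*}
D_q(r_k,\bar r),\ E(r_k,y)&\to D_{q'}(r_k,\bar r);\\
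D_q(x,\bar r),\ E(y,r_k),\ N(x,y)&\to D_{q''}(x,\bar r[k,y]).
\end{align*}
\item[(S4)] $D_{q_h}(x,\bar r)\to\top$.
\end{enumerate}
Every rule except (S4) has an edge among its premises.

The elements of $A'(M)$ are $0$ and the facts over $\{1,2\}$, which are the atoms. The operations $\wedge,0,d,f_\rho$ are defined as before, so (F1) and (F2) hold. There are also operations $\sigma_s,\tau_s$ for $s=1,2$. If $a,a'$ are edges with the same $s$-th argument, we put
$$\sigma_s(a,a',x)=\begin{cases}a\wedge x&\text{if } a=a',\\ a&\text{if } a\ne a',\end{cases}
\qquad
\tau_s(a,a')=\begin{cases}0&\text{if } a=a',\\ \top&\text{if } a\ne a'.\end{cases}$$
For all other $a,a'$ both values are $0$. In a power of $A'(M)$, every full tuple is maximal.

\section{Auxiliary statements}

We begin with a representation of subdirectly irreducible algebras. It is a variant of the usual argument with a minimal index set (compare \cite{McK1}), and it covers infinite algebras as well.

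\begin{proposition}\label{p1}
Let $A$ be $A(M)$ or $A'(M)$, and let $C\in V(A)$ be subdirectly irreducible. Then $C\cong B/\theta$, where $B\le A^I$ consists of continuous maps on a non-empty compact space $I$, and the following statements hold.
\begin{enumerate}
\item $\eta_J\not\subseteq\theta$ for every proper closed subset $J$ of $I$.
\item There is a full tuple $p\in A^I$ such that $F=\{b\in B\mid b\ge p\}$ is non-empty and $\theta$ is the largest congruence saturating $F$.
\item If $\top\in B$, then $C$ is simple and $|C|\le|A|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $C\cong B/\theta$, where $B$ is a subalgebra of a power of $A$. Give $A$ the discrete topology. The homomorphisms $B\to A$ form a compact subspace $I$ of $A^B$. Evaluation represents $B$ faithfully by continuous maps $I\to A$.

Consider the closed sets $J$ with $\eta_J\subseteq\theta$. Suppose two elements of $B$ agree on the intersection of a chain of such sets. The set on which they agree is open, so by compactness it contains a member of the chain. By Zorn's lemma there is therefore a minimal such $J$. It is non-empty because $|C|>1$. Replacing $I$ by $J$ and $B$ by its projection, we obtain (1).

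The monolith of $C$ contains a pair of distinct elements, and one of them differs from their meet. So it contains a pair $c<c'$. Put $F=\{b\in B\mid b/\theta\ge c'\}$. This is a non-empty filter of the semilattice $B$, and $\theta$ saturates it. No congruence properly containing $\theta$ saturates $F$, since such a congruence identifies $c$ with $c'$. Hence $\theta$ is the largest congruence saturating $F$.

For $i\in I$, let $p(i)$ be the least element of the finite meet-closed set $\{f(i)\mid f\in F\}$. Let $b\in B\setminus F$. The sets $\{i\mid f(i)\not\le b(i)\}$, for $f\in F$, are closed and non-empty. They have the finite intersection property, because $F$ is closed under meets. At a common point $i$ we have $p(i)\not\le b(i)$. Thus $F=\{b\in B\mid b\ge p\}$.

The set $J=\{i\mid p(i)\ne0\}=\bigcap_{f\in F}\{i\mid f(i)\neq 0\}$ is closed, and $\eta_J$ saturates $F$. So $\eta_J\subseteq\theta$, and $J=I$ by (1). This proves (2).

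Suppose that $\top\in B$. Add $\top$ to the signature as a constant; this does not change the congruences. Now $d(\top,x,y,z)$ is a discriminator term for the expanded algebra $A$, and the expansion of $C$ lies in the variety that it generates. Every subdirectly irreducible member of such a variety is simple and embeds into the finite generator \cite[Section IV.9]{BS}. This proves (3).
\end{proof}

\begin{lemma}\label{l1}
If $M$ does not halt, then no component of a set consistent for $R(M)$ contains both a $Z$-fact and a $T$-fact. If $M$ halts, then there is a finite consistent set with just one component, one $Z$-fact and one $T$-fact.
\end{lemma}
\begin{proof}
Let $\Phi$ be consistent, let $Z(x_0)\in\Phi$, and suppose that $x_0$ is connected with the location of a $T$-fact. Choose the least $n$ for which $\Phi$ contains facts
$$E_{\varepsilon_1}(x_0,x_1),\ \dots,\ E_{\varepsilon_n}(x_{n-1},x_n),\ T(x_n).$$
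If two consecutive signs were opposite, one of the rules (R3) would decrease $n$ by two. So all the signs are equal. By the second rule in (R7), they are all $+$.

We show by induction that every configuration $(q,c_1,c_2,c_3)$ of the run satisfies $c_1,c_2,c_3\le n$ and
\begin{equation}\label{sim}
C_q(x_j,x_{c_1},x_{c_2},x_{c_3})\in\Phi\qquad(0\le j\le n).
\end{equation}
By (R2) and (R5), it suffices to obtain \eqref{sim} for one value of $j$. For the initial configuration use (R4). If \eqref{sim} holds, then the first rule in (R7) gives $c_1,c_2,c_3<n$. The appropriate rule in (R6), applied at $x_{c_k}$, then gives the claim for the next configuration. Thus the counters are bounded, and $M$ halts.

Now let $M$ halt, and let $n$ exceed all counter values in its run. Take $X=\{0,\dots,n\}$. Let $\Phi$ consist of
\begin{itemize}
\item $Z(0)$ and $T(n)$;
\item $E_+(j,j+1)$ and $E_-(j+1,j)$ for $0\le j<n$;
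\item $C_q(j,c_1,c_2,c_3)$ for all $j\in X$ and all configurations $(q,c_1,c_2,c_3)$ of the run.
\end{itemize}
Closure under (R1), (R2), (R4) and (R5) is clear. In any applicable instance of (R3) we have $z=x$. An applicable instance of (R6) performs the next step of the run, since $Z(c)\in\Phi$ only for $c=0$, while $E_-(c,y)\in\Phi$ only for $c>0$. No instance of (R7) is applicable. So $\Phi$ is consistent.
\end{proof}

\begin{lemma}\label{l2}
Let $B\le A(M)^I$ and $\top\notin B$. Let $p\in A(M)^I$ be a full tuple that is not a fact. Then the partition of $B$ according to whether $b\ge p$ is a congruence.
\end{lemma}
\begin{proof}
The partition is compatible with $\wedge$. By (F1) and (F2), a full value of any other operation on $B$ is a fact. A fact is a minimal full tuple, so it does not lie above $p$.
\end{proof}

\begin{lemma}\label{l3}
Let $B\le A(M)^I$ and $\top\notin B$. Then the set $\Phi$ of facts belonging to $B$ is consistent, and it contains every fact lying below an element of $B$.

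Let $K$ be a component of $\Phi$. For $b\in B$ put $h(b)=\{g\in K\mid g\le b\}$, and let $\kappa$ be the kernel of $h$. Then:
\begin{enumerate}
\item each set $h(b)$ is empty, or is a singleton, or consists of one $Z$-fact and one $T$-fact;
\item $\kappa$ is a congruence of $B$;
\item every congruence properly containing $\kappa$ identifies all elements of $K$ with $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Phi$ is consistent by (F1). Let $g\le b\in B$, where $g$ is a fact. Since $\top$ is maximal, $g\ne\top$. Let $\rho$ be the rule (R1) in which both $P$ and $P'$ are the symbol of $g$. Then $g=f_\rho(b,b)\in B$.

Statement (1) follows from the definition of the order.

For (2), note that $h(b\wedge b')=h(b)\cap h(b')$. By (F2), $h$ sends every value of $d$ to the empty set. Let $g\in K$. By (F1), we have $g\le f_\rho(b_1,\dots,b_m)$ exactly when $\rho$ has an instance $g_1,\dots,g_m\to g$ with $g_s\le b_s$ for all $s$. The premises of such an instance belong to $\Phi$, and hence to $K$ by (L). Thus the condition depends only on $h(b_1),\dots,h(b_m)$.

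For (3), let $\psi\supsetneq\kappa$. Choose $b\mathrel\psi b'$ and $g\in h(b)\setminus h(b')$. Then $g=g\wedge b$ is $\psi$-related to $g\wedge b'$, and $h(g\wedge b')=\emptyset$. So $g\mathrel\psi 0$.

If $g'\in K$ has the same location as $g$, then a rule $\rho$ of the form (R1) gives
$$g'=f_\rho(g,g')\mathrel\psi f_\rho(0,g')=0.$$
Similarly, by (R2), $E_\varepsilon(x,y)\mathrel\psi0$ implies $E_{-\varepsilon}(y,x)\mathrel\psi0$. So the property of being $\psi$-related to $0$ passes between facts with the same location, and from a location to its neighbours. It therefore holds throughout $K$.
\end{proof}

\begin{lemma}\label{l4}
Suppose $M$ halts and $n$ exceeds all counter values in its run. Then no set consistent for $S(M)$ contains a walk $E(x_0,x_1),\dots,E(x_{n-1},x_n)$. If $M$ does not halt, then there is a consistent set over $\mathbb N$ whose edges are exactly the facts $E(j,j+1)$.
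\end{lemma}
\begin{proof}
From such a walk, (S2) yields $N(x_0,x_j)$ for all $j\le n$. Then (S2) and (S3) yield $D_q(x_0,x_{c_1},x_{c_2},x_{c_3})$ for each configuration $(q,c_1,c_2,c_3)$ of the run in turn. Finally, (S4) yields $\top$.

If $M$ does not halt, take the edges $E(j,j+1)$, the facts $N(i,j)$ with $i\le j$, and the facts $D_q(j,j+c_1,j+c_2,j+c_3)$ for all $j\in\mathbb N$ and all configurations of the run. The rule for a zero counter applies only when $c_k=0$. Because of the premise $N(x,y)$, the decrementing rule applies only when $c_k>0$. So this set is closed under (S1)--(S3), and (S4) never applies.
\end{proof}

The last two statements of this section are needed for Theorem 2.

\begin{proposition}\label{p2}
A locally finite semisimple variety that omits the tame congruence types $\mathbf1$ and $\mathbf5$ is congruence modular.
\end{proposition}
\begin{proof}
A locally finite variety is congruence modular if and only if it omits these two types and all minimal sets of prime quotients of its finite members have empty tails \cite[Theorem 8.5]{HM}. So let $\alpha\prec\beta$ be congruences of a finite member $B$, and let $U$ be an $\langle\alpha,\beta\rangle$-minimal set.

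Choose a congruence $\psi$ maximal among those that contain $\alpha$ but not $\beta$. Then $B/\psi$ is subdirectly irreducible, and hence simple. Thus $\psi\prec1$, $\beta\wedge\psi=\alpha$ and $\beta\vee\psi=1$. Perspective prime quotients have the same type and the same minimal sets \cite[Lemma 6.2]{HM}. So $U$ is $\langle\psi,1\rangle$-minimal, and the whole of $U$ is a single $\langle\psi,1\rangle$-trace.

If the type is $\mathbf3$ or $\mathbf4$, a trace has two elements \cite[Lemma 4.17]{HM}. Then $|U|=2$, and the $\langle\alpha,\beta\rangle$-tail is empty.

If the type is $\mathbf2$, there is a polynomial $m$ that induces a Mal'cev operation on the $\langle\psi,1\rangle$-body $U$, such that $x\mapsto m(x,a,u)$ permutes $U$ for all $a,u\in U$ \cite[Lemma 4.20]{HM}. This permutation sends $a$ to $u$. Polynomial permutations of the finite set $U$ carry $\langle\alpha,\beta\rangle$-traces onto $\langle\alpha,\beta\rangle$-traces. Taking $a$ in such a trace, we see that every $u\in U$ lies in one. The tail is again empty.
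\end{proof}

The next observation is standard commutator theory.

\begin{proposition}\label{p3}
In a semisimple congruence modular variety, the congruences of every algebra satisfy
\begin{equation}\label{C1}
\alpha\le[\beta,\beta]\ \Longrightarrow\ \alpha=[\alpha,\beta].
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $[\alpha,\beta]<\alpha\le[\beta,\beta]$. Choose a completely meet irreducible congruence $\psi$ that contains $[\alpha,\beta]$ but not $\alpha$. The quotient by $\psi$ is simple and $\alpha\le\beta$, so $\psi\vee\alpha=\psi\vee\beta=1$. Additivity of the commutator gives
$$\alpha\le[1,1]=[\psi\vee\alpha,\psi\vee\beta]\le\psi\vee[\alpha,\beta]=\psi,$$
a contradiction.
\end{proof}

\section{The proof of the main results}

\begin{theorem}\label{t1}
There is no algorithm that decides, given a finite algebra $A$, whether $V(A)$ is semisimple. This remains true for algebras that have a semilattice operation among their basic operations.
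\end{theorem}
\begin{proof}
The algebra $A=A(M)$ can be computed from $M$. We show that $V(A)$ is semisimple if and only if $M$ does not halt.

\textbf{Necessity.} Suppose that $M$ halts. Take the finite consistent set $\Phi$ from Lemma \ref{l1}. After an injective renaming, it is a set of facts over $\{1,2\}^I$ for some finite non-empty $I$. Put
$$B=\{b\in A^I\mid\text{every fact below $b$ belongs to $\Phi$}\}.$$
This set contains $0$, is closed under $\wedge$, and does not contain $\top$. It is closed under $d$ by (F2). It is closed under each $f_\rho$ by (F1) and the consistency of $\Phi$. So $B$ is a subalgebra, and the facts belonging to it are exactly those of $\Phi$.

Apply Lemma \ref{l3} with $K=\Phi$. Let $Z(x)$ and $T(y)$ be the unique facts of $\Phi$ with these symbols. Define $w\in A^I$ by $w(i)=W(x(i),y(i))$. The facts below $w$ are $Z(x)$ and $T(y)$, so $w\in B$. Moreover, $w$ is the only tuple above both of them. Hence $\{w\}$ is a $\kappa$-class, and every other $\kappa$-class contains $0$ or an element of $K$.

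The tuple $w$ is full, maximal, and not a fact. By Lemma \ref{l2}, the partition into $\{w\}$ and $B\setminus\{w\}$ is a congruence $\mu$. We have $\kappa<\mu<1$. By Lemma \ref{l3}(3), every congruence properly containing $\kappa$ contains $\mu$. Thus $B/\kappa$ is a finite subdirectly irreducible algebra that is not simple.

\textbf{Sufficiency.} Suppose that $M$ does not halt. Let $C\in V(A)$ be subdirectly irreducible, and take $B,\theta,p,F$ as in Proposition \ref{p1}. If $\top\in B$, then $C$ is simple by part (3) of that proposition. So let $\top\notin B$.

If $p$ is not a fact, then Lemma \ref{l2} gives a congruence with two classes that saturates $F$. It is contained in $\theta$, so $|C|=2$ and $C$ is simple.

Let $p$ be a fact. Since $F\ne\emptyset$, Lemma \ref{l3} shows that $p\in B$. Let $K$ be the component of $p$, and let $\kappa$ be the corresponding congruence. It saturates $F$, so $\kappa\subseteq\theta$. If the inclusion were proper, Lemma \ref{l3}(3) would give $p\mathrel\theta0$, although $p\in F$ and $0\notin F$. Hence $\theta=\kappa$.

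By Lemma \ref{l1}, $K$ does not contain both a $Z$-fact and a $T$-fact. By Lemma \ref{l3}(1), each element of $B$ is therefore $\kappa$-related to $0$ or to an element of $K$. By Lemma \ref{l3}(3), every congruence properly containing $\kappa$ is universal. So $C$ is simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Membership of a finite algebra in $V(A)$ is decidable, since the finitely generated free algebras of $V(A)$ can be computed. So the set in question is $\Pi^0_1$. The preceding proof shows that $A(M)$ belongs to it exactly when $M$ does not halt. A computable bound would make the set decidable.
\end{proof}

\begin{theorem}\label{t2}
For an idempotent Mal'cev condition $\Sigma$ the following statements are equivalent.
\begin{enumerate}
\item There is an algorithm that decides, given a finite algebra $A$ such that $V(A)$ satisfies $\Sigma$, whether $V(A)$ is semisimple.
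\item The variety of semilattices does not satisfy $\Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. If semilattices satisfy $\Sigma$, then so does every variety with a semilattice operation. By Theorem \ref{t1}, there is then no algorithm as in (1).

$(2)\Rightarrow(1)$. A locally finite variety satisfying an idempotent Mal'cev condition that fails in semilattices omits the types $\mathbf1$ and $\mathbf5$ \cite[Theorem 9.8]{HM}.

We also use the following theorem of Freese and McKenzie \cite{FM}. If $A$ is finite, $V(A)$ is congruence modular, and all subalgebras of $A$ satisfy \eqref{C1}, then every subdirectly irreducible member of $V(A)$ has at most $n(|A|)$ elements, for an explicit computable function $n$.

The algorithm has three steps.
\begin{enumerate}
\item[(a)] Test whether $V(A)$ is congruence modular, by searching for Day terms \cite{Day} in its finite free algebra on four generators. If it is not, then $V(A)$ is not semisimple, by Proposition \ref{p2}.
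\item[(b)] Test \eqref{C1} in the subalgebras of $A$. If it fails, then $V(A)$ is not semisimple, by Proposition \ref{p3}.
\item[(c)] List the subdirectly irreducible members of $V(A)$ with at most $n(|A|)$ elements, and check whether all of them are simple.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{t3}
There is no algorithm that decides, given a finite algebra $A$, whether $V(A)$ contains an infinite simple algebra. The same holds for the property of having only finitely many simple members up to isomorphism.
\end{theorem}
\begin{proof}
Let $A=A'(M)$. Call two edges of the form $E(x,y)$, $E(y,z)$ \emph{adjacent}. Let $B\le A^I$ with $\top\notin B$, and let $K$ be a set of edges in $B$ with two properties:
\begin{enumerate}
\item[(i)] every edge in $B$ adjacent to a member of $K$ belongs to $K$;
\item[(ii)] if $e\in K$ and an edge $e'\in B$ has the same first argument or the same second argument as $e$, then $e'=e$.
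\end{enumerate}
Then the partition $\kappa_K$ of $B$ into $B\setminus K$ and the singletons of $K$ is a congruence. Indeed, an operation takes a value $e\in K$ only in the following cases:
\begin{itemize}
\item the value is $e\wedge e$;
\item a rule (S1) is applied to two edges, which lie in $K$ by (i);
\item the value is $\sigma_s(e,e',x)$, where $e'$ is an edge with the same $s$-th argument as $e$. Here $e'=e$ by (ii), and so $x=e$.
\end{itemize}
In each case all the arguments form singleton classes, which proves the claim.

\textbf{Suppose that $M$ does not halt.} Take the consistent set $\Phi$ from Lemma \ref{l4}, and regard $\mathbb N$ as a subset of $\{1,2\}^I$ for an infinite $I$. Let $B$ consist of all tuples in $A^I$ except the facts outside $\Phi$.

If a value of $\wedge$ or $\sigma_s$ is a fact, then it equals the first argument. No two distinct edges in $\Phi$ have the same $s$-th argument, so $\tau_s$ takes no full value on $B$. Together with (F1) and (F2), this shows that $B$ is a subalgebra.

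The set $K$ of all edges in $\Phi$ satisfies (i) and (ii). A congruence properly containing $\kappa_K$ relates some $e\in K$ to an element $b\ne e$. It then relates $e$ to $e\wedge b$, which is not full, and hence to $0$. By (S1), it relates every member of $K$ to $0$. Thus $B/\kappa_K$ is an infinite simple algebra. In the same way, the subalgebra generated by the first $m$ edges has a simple quotient with $m+1$ elements, for every $m\ge1$.

\textbf{Suppose that $M$ halts.} Take $n$ as in Lemma \ref{l4}. We show that every simple $C\in V(A)$ has at most $\max(|A|,n)$ elements. Take $B,\theta,p,F$ as in Proposition \ref{p1}. By part (3) of that proposition, we may assume that $\top\notin B$. Full tuples are maximal, so $F=\{p\}$.

Call an element of $B$ \emph{isolated} if it forms a $\theta$-class by itself. Thus $p$ is isolated. Suppose that an instance $g_1,\dots,g_m\to g$ of a rule $\rho$ has its premises in $B$ and an isolated conclusion. Then each $g_s$ is isolated, because it is the only solution $x$ of
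$$f_\rho(g_1,\dots,x\wedge g_s,\dots,g_m)=g.$$

If $p$ is neither an edge nor the conclusion of an instance with premises in $B$, then $p$ is a value of a basic operation only as $p\wedge p$. The partition into $\{p\}$ and its complement is then a congruence, and $|C|=2$.

Otherwise there is an isolated edge, since every rule with a conclusion other than $\top$ has an edge among its premises. Let $K$ be the least set that contains this edge and satisfies (i). By (S1), all members of $K$ are isolated.

Since $C$ is simple, $\theta$ is a maximal congruence. So if $\theta$ saturates a non-empty proper subset of $B$, then it contains every congruence saturating that subset.

We verify (ii). Suppose that $e\in K$ and that an edge $e'\ne e$ in $B$ has the same $s$-th argument as $e$. The set $J=\{i\in I\mid e(i)=e'(i)\}$ is closed and proper. It is non-empty, since otherwise $\tau_s(e,e')=\top$. The set
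$$G=\{b\in B\mid\sigma_s(e,e',b)=e\}=\{b\in B\mid b\text{ agrees with $e$ on }J\}$$
is saturated by both $\theta$ and $\eta_J$. It contains $e$ but not $0$. Hence $\eta_J\subseteq\theta$, contrary to Proposition \ref{p1}(1).

It follows that $K$ is the set of edges of a directed path, finite or infinite, or of a directed cycle. The facts in $B$ form a consistent set by (F1). So Lemma \ref{l4} gives $|K|<n$. Both $\theta$ and $\kappa_K$ saturate $K$, so $\kappa_K\subseteq\theta$ and $|C|\le n$.

Thus $V(A'(M))$ has an infinite simple member exactly when $M$ does not halt. It has only finitely many simple members exactly when $M$ halts.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
The matrix power $A^{[n]}$ is the algebra on $A^n$ whose operations are all maps in which each coordinate of the value is a term operation of $A$ in the coordinates of the arguments. Up to isomorphism, the members of $V(A^{[n]})$ are the algebras $C^{[n]}$ with $C\in V(A)$, and $C$ and $C^{[n]}$ have isomorphic congruence lattices (see \cite{Taylor}). So passing from $A$ to $A^{[n]}$ does not change the answer to any of the three problems.

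Regard constants as unary operations. List the basic operations of $A$ as $f_1,\dots,f_n$, with repetitions if necessary, so that $n$ is at least every arity. Add dummy variables to make each $f_i$ an $n$-ary operation. On $A^n$ put
$$x*y=(x_2,\dots,x_n,y_1),\qquad u(x)=(f_1(x_1,\dots,x_n),\dots,f_n(x_1,\dots,x_n)).$$

Consider the term operations of $A$ that occur as coordinates of term operations of $(A^n;*,u)$. They include the projections. Since $x*x$ is a cyclic shift, each of them occurs as a first coordinate. The coordinates of $(\cdots((x*y^{1})*y^{2})\cdots)*y^{n}$ are the first coordinates of $y^1,\dots,y^n$. So any $n$ of these term operations occur together, in any order. Applying $u$, we see that they are closed under every $f_i$.

Hence $(A^n;*,u)$ is term equivalent to $A^{[n]}$, and it can be computed from $A$.
\end{proof}

\begin{thebibliography}{15}

\bibitem{BS}
S.~Burris and H.P.~Sankappanavar, \emph{A course in universal algebra}, Springer, New York, 1981.

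\bibitem{Day}
A.~Day, \emph{A characterization of modularity for congruence lattices of algebras}, Canad. Math. Bull. \textbf{12} (1969), 167--173.

\bibitem{FM}
R.~Freese and R.~McKenzie, \emph{Residually small varieties with modular congruence lattices}, Trans. Amer. Math. Soc. \textbf{264} (1981), 419--430.

\bibitem{HM}
D.~Hobby and R.~McKenzie, \emph{The structure of finite algebras}, Contemp. Math., vol.~76, Amer. Math. Soc., Providence, R.I., 1988.

\bibitem{Jackson}
M.~Jackson, \emph{Flat algebras and the translation of universal Horn logic to equational logic}, J. Symbolic Logic \textbf{73} (2008), 90--128.

\bibitem{Jonsson}
B.~J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand. \textbf{21} (1967), 110--121.

\bibitem{McK1}
R.~McKenzie, \emph{The residual bound of a finite algebra is not computable}, Internat. J. Algebra Comput. \textbf{6} (1996), 29--48.

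\bibitem{McK2}
R.~McKenzie, \emph{Tarski's finite basis problem is undecidable}, Internat. J. Algebra Comput. \textbf{6} (1996), 49--104.

\bibitem{MW}
R.~McKenzie and J.~Wood, \emph{The type set of a variety is not computable}, Internat. J. Algebra Comput. \textbf{11} (2001), 89--130.

\bibitem{Minsky}
M.L.~Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, Englewood Cliffs, N.J., 1967.

\bibitem{Moore}
M.~Moore, \emph{The undecidability of the definability of principal subcongruences}, J. Symbolic Logic \textbf{80} (2015), 384--432; arXiv:1301.5588.

\bibitem{NS}
A.M.~Nurakunov and M.M.~Stronkowski, \emph{Profiniteness in finitely generated varieties is undecidable}, J. Symbolic Logic \textbf{83} (2018), 1566--1578; arXiv:1712.09056.

\bibitem{Taylor}
W.~Taylor, \emph{The fine spectrum of a variety}, Algebra Universalis \textbf{5} (1975), 263--303.

\bibitem{Valeriote}
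M.A.~Valeriote, \emph{A residually small, finitely generated, semi-simple variety which is not residually finite}, Internat. J. Algebra Comput. \textbf{6} (1996), 563--569.

\bibitem{Willard}
R.~Willard, \emph{Two finitely generated varieties having no infinite simple members}, Proc. Amer. Math. Soc. \textbf{126} (1998), 629--635.

\end{thebibliography}
\end{document}
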